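\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\ep{\varepsilon}
\def\p{\partial}
\def\R{\mathbb{R}}
\def\ka{\kappa}
\def\les{\lesssim}
\def\divh{\operatorname{div}_h}

\begin{document}
\title{The optimal threshold for global uniform regularity of the 3D incompressible MHD equations with slip boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the 3D incompressible MHD equations in the half space with horizontal viscosity, vertical magnetic diffusion and slip boundary condition. For small perturbations of a unit background field, Gao, Wu, Yao and Yin proved global conormal estimates that are uniform in the vertical viscosity and the horizontal resistivity. For a background field of any strength $\ka>0$, we prove these estimates whenever the squared conormal norm of the data is at most $c\,\ka/\log(e+\ka)$. In particular, data of any size are allowed once the field is strong enough. The threshold is optimal up to a constant factor for every $\ka$, including the logarithm. Without a background field, no smallness condition gives the uniform estimate.
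\end{abstract}

\tableofcontents

\section{Introduction}

The magnetohydrodynamic (MHD) equations describe an electrically conducting fluid and the magnetic field that it carries. A background field is expected to stabilize the fluid, and a stronger field should tolerate larger perturbations. We determine this dependence for an anisotropic model in $\R^3_+=\{x_3>0\}$. Write the magnetic field as $\ka e_1+B$ with $\ka\ge0$. The perturbation $V=(u,B)$ solves
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\p_tu+u\cdot\nabla u-\Delta_hu-\ep\p_3^2u+\nabla p=B\cdot\nabla B+\ka\p_1B,\\
&\p_tB+u\cdot\nabla B-\p_3^2B-\ep\Delta_hB=B\cdot\nabla u+\ka\p_1u,\\
&\nabla\cdot u=\nabla\cdot B=0,\qquad V|_{t=0}=V_0,
\end{aligned}\right.
\end{equation}
where $\nabla_h=(\p_1,\p_2)$, $\Delta_h=\p_1^2+\p_2^2$ and $0\le\ep\le1$. The slip boundary condition is
\begin{equation}\label{bc}
u_3=B_3=0,\qquad \ep\,\p_3u_h=\p_3B_h=0\qquad\text{on }\{x_3=0\}.
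\end{equation}

For $\ka=1$ and $\ep=0$, Wu and Zhu \cite{WZ} proved stability in $H^3(\R^3)$; an $H^2$ version is discussed in \cite{LQZ}. Gao, Wu, Yao and Yin \cite{GWYY} treated the half space, again for $\ka=1$ and small data. Their estimates are uniform in $t$ and $\ep$, and are set in the conormal spaces used by Masmoudi and Rousset \cite{MR}. Their approach has since been extended to other dissipation patterns and to compressible fluids \cite{GPWY,GHPW,GWX}.

Strong fields have been studied for other forms of dissipation. For ideal or isotropically dissipative fluids, the separation of Alfv\'en waves yields global solutions \cite{BSS,HXY,CL,WeiZ,JRZ}. For the 2D equations with horizontal dissipation, Wu, Yan, Zhu and Zhu \cite{WYZZ} found a threshold that grows like the cube root of the field strength. Lin, Qian and Zhou \cite{LQZ} allow large vertical components when the dissipation is $(\Delta_hu,\p_1^2B)$, and explain why their method does not apply to \eqref{mhd}. We know of no earlier result on the dependence of the threshold for \eqref{mhd} on $\ka$.

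Let $Z_1=\p_1$, $Z_2=\p_2$ and $Z_3=\varphi\p_3$, where $\varphi=\tanh x_3$. The weight $x_3/(1+x_3)$ of \cite{GWYY} gives equivalent norms. Set
\begin{gather*}
\|f\|_{H^m_{co}}^2=\sum_{|\alpha|\le m}\|Z^\alpha f\|_{L^2}^2,\qquad
\|f\|_{X^m}^2=\|f\|_{H^m_{co}}^2+\|\p_3f\|_{H^{m-1}_{co}}^2,\\
D_\ep(V)=\|(\nabla_hu,\p_3B)\|_{X^m}^2+\ep\|(\p_3u,\nabla_hB)\|_{X^m}^2 .
\end{gather*}
A datum $V_0\in X^m$ is \emph{admissible} if $u_0$ and $B_0$ are divergence free and tangent to the boundary. Solutions are understood to have $V\in L^\infty(0,T;X^m)$ and $D_\ep(V)\in L^1(0,T)$. Our first result is the following.

\begin{theo}\label{th1}
For every integer $m\ge3$ there are $c_0,C_0>0$, depending only on $m$, with the following property. Let $\ka>0$ and let $V_0$ be admissible with
\begin{equation}\label{small}
\|V_0\|_{X^m}^2\le c_0\,\frac{\ka}{\log(e+\ka)} .
\end{equation}
Then for every $\ep\in[0,1]$ the problem \eqref{mhd}--\eqref{bc} has a unique global solution $V^\ep$, and for all $t>0$
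\begin{equation}\label{uniform}
\|V^\ep(t)\|_{X^m}^2+\int_0^t\Big(D_\ep(V^\ep)+\min(1,\ka^2)\|\p_1B^\ep\|_{H^{m-1}_{co}}^2\Big)d\tau\le C_0\|V_0\|_{X^m}^2 .
\end{equation}
For every $T<\infty$ we have $\|V^\ep-V^0\|_{L^\infty(0,T;L^2)}\le C(m,\ka,T)\,\ep^{1/2}$, and $V^\ep\to V^0$ in $L^\infty(0,T;H^{m-1}_{co}(\R^3_+))$.
\end{theo}

\begin{rema}
The case $\ka=1$ contains Theorem 1.1 of \cite{GWYY}, where the convergence is local in space and has no rate. The other values of $\ka$ also enlarge the class of data for the unit field. Indeed, $V\mapsto\lambda V(\lambda^2t,\lambda x)$ changes $\ka$ to $\lambda\ka$ and leaves $\ep$ unchanged. For $\ka=1$ we therefore obtain global bounds, uniform in $\ep$, for all
\[
V_0=\lambda^{-1}F(x/\lambda),\qquad \|F\|_{X^m}^2\le c_0\lambda/\log(e+\lambda),\qquad\lambda>0 .
\]
Such data can be arbitrarily large in $L^2$ and $L^3$ (as $\lambda\to\infty$) or in $L^\infty$ (as $\lambda\to0$).
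\end{rema}

One may ask whether the logarithm in \eqref{small} can be removed, and whether a background field is needed at all. Our second result answers both questions.

\begin{theo}\label{th2}
For every $m\ge3$ and $A\ge1$ there is $K>0$ with the following property. Let $\ka\ge0$ and $\delta>0$ satisfy
\[
\delta\ge K\frac{\ka}{\log(e+\ka)} .
\]
Then there is a smooth admissible datum with $\|V_0\|_{X^m}^2\le\delta$ such that, for all sufficiently small $\ep>0$, the smooth solution satisfies
\begin{equation}\label{amp}
\|V^\ep(t)\|_{H^1}>A\|V_0\|_{X^m}\quad\text{at some time $t$ in its lifespan.}
\end{equation}
\end{theo}

\begin{rema}
Fix any constant $C\ge C_0$. By the two theorems, the largest ball of data on which \eqref{uniform} holds with constant $C$ has squared radius comparable to $\ka/\log(e+\ka)$, uniformly in $\ka\ge0$. The optimality concerns the uniform estimate; we do not claim blow-up above the threshold. A convergence rate that is uniform in time, asked for in \cite{GWYY}, is not obtained here.
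\end{rema}

We write $a\les b$ when $a\le Cb$ with $C$ depending only on $m$ and on fixed auxiliary functions. The norm of $L^2(\R^3)$ is $\|\cdot\|_2$. In a mixed norm such as $L^2_2L^\infty_{13}$ the subscripts label the variables, and the rightmost norm is taken first. The letter $c$ denotes smooth functions of $x_3$ that are bounded with all their derivatives.

Section \ref{s2} describes the ideas. Theorem \ref{th1} is proved in Section \ref{s3} and Theorem \ref{th2} in Section \ref{s4}. Appendix \ref{sA} collects standard inequalities, and Appendix \ref{sB} proves an estimate claimed in Section \ref{s3}.

\section{Difficulties and outline of our approach}\label{s2}

\textbf{Step 1: The uniform estimate.} Put
\[
\theta=\big(\ka^{-1}\log(e+\ka)\big)^{1/2}.
\]
We must gain a factor $\theta$ in every cubic term of the energy estimate. With $z^\pm=u\pm B$, the system reads
\begin{equation}\label{els}
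(\p_t\mp\ka\p_1)z^\pm+z^\mp\cdot\nabla z^\pm+\nabla p=(\Delta_h+\ep\p_3^2)u\pm(\p_3^2+\ep\Delta_h)B .
\end{equation}
The dissipation couples $z^+$ and $z^-$, and these behave as travelling waves only at frequencies with $\ka|\xi_1|>|\xi|^2$. There we use the energy flux of one family through the characteristics of the other, as in He, Xu and Yu \cite{HXY}. We obtain the flux from Alinhac's ghost weight \cite{Al}; see also \cite{CL}. At the other frequencies the field acts as a diffusion in $x_1$, and the gain comes from a Sobolev inequality in that variable.

One term, of the form $\int\p_1u\,\p_h^mB\,\p_h^mB$, escapes both arguments. Following \cite{WZ,GWYY}, we replace $\ka\p_1u$ by means of the induction equation. For small $\ka$ this loses too much, so we do it only after time $\ka^{-2}$, when vertical diffusion has reduced $\|B\|_{L^\infty}$. For large $\ka$ it leaves terms with no small factor, and we show that they cancel on waves of the same family.

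\textbf{Step 2: Optimality.} For large $\ka$ we superpose about $\log\ka$ shear layers at the wall. Their shears add, while their norms add in squares; compare the multiscale data of Bourgain and Li \cite{BL}. The resulting shear amplifies a cross flow by the lift-up effect \cite{EP}. For small $\ka$ we take data that vary slowly in $x_3$. The solution then follows a two-and-a-half-dimensional magnetic relaxation whose limit is discontinuous. This adapts an idea of Beekie, Friedlander and Vicol \cite[Section 6]{BFV}.

\section{Global-in-time uniform estimate}\label{s3}

Extend $u_h,B_h$ evenly and $u_3,B_3$ oddly in $x_3$. Since $\varphi$ is odd and $u_3=B_3=0$ on the boundary, this identifies \eqref{mhd}--\eqref{bc} with the problem on $\R^3$ for fields of this parity. From now on we work on $\R^3$. For $\ep>0$ the system is uniformly parabolic. By the classical theory \cite{ST}, $H^\infty$ data then have a unique smooth $H^\infty$ solution, which continues as long as its $H^1$ norm stays bounded. Let $V$ be such a solution on $[0,T]$.

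In this section $\|\cdot\|$ is the norm of $L^2((0,T)\times\R^3)$, and $\iint$ is the integral over that set. For a pair $U=(U^u,U^b)$ we write $U^\pm=U^u\pm U^b$. For $n\in\mathbb Z$ let $S_n^\pm=\{(t,x):|x_1\pm\ka t-n|\le1\}$. Define the flux by
\[
\mathcal F(Y)=\ka^{1/2}\sup_{n,\pm}\|Y^\mp\|_{L^2(S_n^\pm)}\quad\text{if }\ka>1,\qquad \mathcal F(Y)=0\quad\text{if }\ka\le1,
\]
and set
\begin{align*}
\|Y\|_{\mathcal T}&=\|Y\|_{L^\infty_tL^2}+\|(\nabla_hY^u,\p_3Y^b)\|+\mathcal F(Y),\\
\|U\|_{\mathcal S}&=\|U\|_{L^\infty_tH^1}+\|(\nabla_hU^u,\p_3U^b)\|_{L^2_tH^1}+\mathcal F(\nabla U)+\sum_\pm\|(\p_t\mp\ka\p_1)U^\pm\| .
\end{align*}
Note that $\|\nabla U\|_{\mathcal T}+\|\p_3\nabla_hU\|\les\|U\|_{\mathcal S}$. Our energy functionals are $E_0=\|V_0\|_{X^m}$ and, with sums over $|\beta|\le m-1$,
\begin{align*}
E_1&=\sum\Big(\|Z^\beta V\|_{L^\infty_tH^1}+\|(\nabla_hZ^\beta u,\p_3Z^\beta B)\|_{L^2_tH^1}+\sqrt\ep\,\|(\p_3Z^\beta u,\nabla_hZ^\beta B)\|_{L^2_tH^1}\Big),\\
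E_2&=\sum\mathcal F(\nabla Z^\beta V),\qquad E_3=\sum\sum_\pm\|(\p_t\mp\ka\p_1)Z^\beta z^\pm\|,\qquad E=E_1+E_2+E_3 .
\end{align*}

\begin{proof}[\textbf{Proof of Theorem \ref{th1}}]
We shall show that there is $\eta_0=\eta_0(m)\in(0,1)$ such that $\theta E\le\eta_0$ implies
\begin{equation}\label{claims}
E_1^2\les E_0^2+\theta E^3,\qquad E_2^2\les E_1^2+E_1E_2+\theta E^3,\qquad E_3\les E_1+\theta E^2 .
\end{equation}
Hence $E^2\les E_0^2+\theta E^3$. The quantity $E$ is continuous in $T$ and is comparable to $E_0$ at $T=0$. If $c_0$ is small, a continuity argument shows that the solution is global and that $E\les E_0$ for all $T$. Together with \eqref{d1} below, this is \eqref{uniform} for smooth data and $\ep>0$.

Next let $\bar V=(\bar u,\bar B)$ solve \eqref{mhd} with an extra force $\mathcal R$. Then $Y=(v,b)=V-\bar V$ satisfies
\begin{equation}\label{diff}
\frac12\frac d{dt}\|Y\|_2^2+\|(\nabla_hv,\p_3b)\|_2^2\le\int\Big((b\cdot\nabla\bar u-v\cdot\nabla\bar B)\cdot b+(b\cdot\nabla\bar B-v\cdot\nabla\bar u)\cdot v-\mathcal R\cdot Y\Big)dx .
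\end{equation}
The terms without $\mathcal R$ are bounded by a multiple of
\[
\|\nabla_h\bar V\|_{L^\infty}\|Y\|_2^2+\|\p_3\bar V\|_{L^2_3L^\infty_h}\|(v_3,b_3)\|_{L^\infty_3L^2_h}\|Y\|_2
\les\|\bar V\|_{X^3}\big(\|Y\|_2^2+\|Y\|_2^{3/2}\|(\nabla_hv,\p_3b)\|_2^{1/2}\big).
\]
A solution with parameter $\ep'$ corresponds to $\mathcal R=(\ep'-\ep)(\p_3^2\bar u,\Delta_h\bar B)$. Thus two solutions that are bounded in $X^3$ obey
\[
\|Y(t)\|_2^2\le e^{Ct}\big(\|Y(0)\|_2^2+Ct|\ep-\ep'|\big).
\]
This proves uniqueness. Now mollify the data, which is harmless by Lemma \ref{comm}, and if $\ep=0$ also approximate $\ep$ by positive values. The approximate solutions form a Cauchy sequence in $C([0,T];L^2)$, and \eqref{uniform} passes to the limit. The same inequality gives the rate $\ep^{1/2}$. Convergence in $H^{m-1}_{co}$ follows by interpolation.
\end{proof}

It remains to prove \eqref{claims}. Let $U_{\rm w}$ be the Fourier restriction of $U$ to the wave region
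\[
\Omega=\{\xi:\ |\xi|\ge\ka^{-1},\ \ka|\xi_1|>|\xi|^2\},
\]
and let $U_{\rm d}=U-U_{\rm w}$. On $\Omega$ we have $|\xi|<\ka$, so $U_{\rm w}=0$ when $\ka\le1$. Our main tool is the next lemma, which is proved in Section \ref{s34}.

\begin{lemm}\label{key}
For smooth pairs $U,Y$ and functions $f,g$,
\begin{align}
\|\p_1U\|&\les(1+\ka^{-1})\|U\|_{\mathcal S},\label{d1}\\
\|\mathbf 1_{S_n^\mp}U_{\rm w}^\pm\|_{L^2_tL^\infty}&\les\theta\|(U,\nabla_hU)\|_{\mathcal S},\label{cross}\\
\iint\big(|U_{\rm d}||Y|+|U_{\rm w}^\pm||Y^\mp|\big)|g|&\les\theta\,\big[\|U\|_{\mathcal S}\|Y\|_{\mathcal T}\|g\|\big]_*,\label{G}\\
\iint|\nabla U_{\rm w}^\pm||Y^\mp||f|&\les\theta\,\big[\|U\|_{\mathcal S}\|Y\|_{\mathcal T}\big]_*\|f\|_{L^2_tH^1}.\label{F}
\end{align}
Here $[\,\cdot\,]_*$ means that one function $F$ inside the bracket, which we may choose freely, is replaced by $(F,\nabla_hF)$. In particular, the right side of \eqref{G} bounds $\iint|U^\pm||Y^\mp||g|$.
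\end{lemm}

Let $\mathcal Hf(x)=\int_0^1f(x_h,rx_3)\,dr$. By Minkowski's inequality and $\int_0^1r^{-1/2}dr<\infty$, the operator $\mathcal H$ is bounded for the norm $\mathcal S$. A \emph{factor of order $k\le m-1$} is a pair $Z^\beta(u_l,B_l)$ or $\mathcal H\p_h^\beta(u_l,B_l)$ with $|\beta|=k$. Every factor $W$ satisfies $\|W\|_{\mathcal S}\les E$. We call $W$ \emph{regular} if $k\le m-2$. Then $\p_1W$ and $\p_2W$ are factors too. In every use of Lemma \ref{key}, the extra derivative is placed on a regular factor.

\subsection{The weighted energy identity}

Each term of $Z^\beta(z^\mp\cdot\nabla z^\pm)$, $|\beta|\le m-1$, has the form $c\,W_1^\mp\p_kW_2^\pm$ with factors whose orders add up to at most $m-1$. One of them is regular. By \eqref{G}, duality and Lemma \ref{comm},
\begin{equation}\label{press}
\|z^\mp\cdot\nabla z^\pm\|_{L^2_tH^{m-1}_{co}}+\|\nabla p\|_{L^2_tH^{m-1}_{co}}\les\theta E^2 .
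\end{equation}
With \eqref{els}, this proves the bound for $E_3$.

Let $\Gamma$ be a \emph{tangential} operator $\p_h^\gamma$ with $1\le|\gamma|\le m$, or a \emph{normal} operator $Z^\alpha\p_3$ with $|\alpha|\le m-1$. By \eqref{zc}, every component of $\nabla Z^\beta V$ is either a tangential $\Gamma V$ or a sum of terms $c\,\Gamma V$ with $\Gamma$ normal. A normal operator is itself $\p_3\p_h^\alpha$ or $\varphi\p_3\Gamma'$ with $\Gamma'$ normal, so terms in which $\p_3$ falls on $c$ are controlled by the dissipation. In view of the basic $L^2$ energy identity, it therefore suffices to bound the energy, dissipation and flux of each $Y=\Gamma V$.

Fix a smooth nonincreasing $\Phi:\R\to[1,2]$ with $\Phi'\le-\frac14$ on $[-1,1]$ and $\Phi'=0$ outside $[-2,2]$. We use the weight $\phi=1$ and, if $\ka>1$, also the weights
\[
\phi=\Phi\big(\ka t+s(x_1-n)\big),\qquad s=\pm1,\quad n\in\mathbb Z .
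\]
They satisfy $\p_t\phi=s\ka\p_1\phi$. The support $\Sigma$ of $\p_1\phi$ is covered by three slabs $S^s_{n'}$, and is empty for $\phi=1$. For a factor $W$, the flux controls $\p_kW^{-s}$ on $\Sigma$, and the dissipation controls one of $\p_kW^u$, $\p_kW^b$. Hence
\begin{equation}\label{slab}
\|\mathbf 1_\Sigma\nabla W\|\les E_1+E_2 .
\end{equation}
Applying $\Gamma$ to \eqref{mhd} and testing with $\phi Y$ gives
\begin{equation}\label{id}
\begin{aligned}
&\frac12\int\phi|Y|^2dx\Big|_0^T+\frac12\iint|\p_t\phi||Y^{-s}|^2+\iint\phi\,\big|(\nabla_hY^u,\p_3Y^b,\sqrt\ep\p_3Y^u,\sqrt\ep\nabla_hY^b)\big|^2\\
&\qquad=I_1+I_2+I_3+I_4-\tfrac12N_\Gamma,
\end{aligned}
\end{equation}
where
\begin{gather*}
I_1=-\iint\p_1\phi\,(Y^u\cdot\p_1Y^u+\ep Y^b\cdot\p_1Y^b),\qquad
I_2=\iint\phi\big(\ep[\Gamma,\p_3^2]u\cdot Y^u+[\Gamma,\p_3^2]B\cdot Y^b\big),\\
I_3=-\iint\phi\,\Gamma\nabla p\cdot Y^u,\qquad I_4=\frac14\sum_\pm\iint\p_1\phi\,z_1^\mp|Y^\pm|^2,\\
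N_\Gamma=\sum_\pm\iint\phi\,[\Gamma,z^\mp\cdot\nabla]z^\pm\cdot Y^\pm .
\end{gather*}
By \eqref{slab}, $|I_1|\les E_1(E_1+E_2)$, and $I_1=0$ if $\phi=1$. The term $I_2$ vanishes unless $\Gamma=Z^\alpha\p_3$ with $\alpha_3\ge1$. In that case let $d_\alpha^2$ be the third term in \eqref{id}, and let $d'$ be the sum of the $d_\gamma$ with $\gamma_h=\alpha_h$ and $\gamma_3<\alpha_3$. Formula \eqref{zc2} and the bound $|Y|\le|\p_3Z^{\alpha-e_3}\p_3V|$, valid for each component, give $|I_2|\les d'(d_\alpha+d')$.

For tangential $\Gamma$ we have $I_3=\iint\p_1\phi\,\Gamma p\,Y_1^u$. For normal $\Gamma$ we use \eqref{zc} to move the gradient off $p$, and note that $Y^u_3=-\divh Z^\alpha u_h$ is bounded in $L^2_tH^1$. In both cases \eqref{press} and \eqref{slab} give $|I_3|\les\theta E^3$. The same bound for $I_4$ follows from \eqref{G} with $g=\mathbf 1_\Sigma|Y|$. In the next two subsections we prove
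\begin{equation}\label{N}
|N_\Gamma|\les\theta E^3 .
\end{equation}
Taking $\phi=1$ and arguing by induction on $\alpha_3$ then gives the first inequality in \eqref{claims}. The other weights give the second.

Most terms of $N_\Gamma$ are covered by the following lemma.

\begin{lemm}\label{mixed}
Let $W_1,W_2,W_3$ be factors, with $W_1$ or $W_2$ regular. Suppose that exactly one of $i,j$ equals $3$, and that $c\equiv1$ if $k\ne3$. Then
\[
\Big|\iint c\,\phi\,\p_iW_1^\mp\,\p_jW_2^\pm\,\p_kW_3^\pm\Big|\les\theta E^3 .
\]
\end{lemm}

\begin{proof}
Exactly one of $\p_i,\p_j$ differs from $\p_k$ in type (horizontal or vertical), and this derivative annihilates $c$. Integrating it by parts produces three terms. Each contains the undifferentiated factor, a first derivative of a second factor, and a function $g\in L^2_{t,x}$. Here $g$ is either a mixed derivative $\p_3\p_h$ of the remaining factor or $\mathbf 1_\Sigma\p_kW_3^\pm$.

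If the derivative is $\p_i$, the first two entries have opposite signs and \eqref{G} applies. If it is $\p_j$, this argument still handles $W_{2,\rm d}$, for which signs play no role. For $W_{2,\rm w}$ we first substitute
\[
\p_kW_3^\pm=-\p_kW_3^\mp+2\p_kW_3^u\quad(k=1,2),\qquad \p_3W_3^\pm=\p_3W_3^\mp\pm2\p_3W_3^b .
\]
In the part containing $W_3^\mp$, both other factors have the sign opposite to that of $W_2$, and we integrate by parts as before. The remaining summand is bounded in $L^2_tH^1$, so \eqref{F} applies to it.
\end{proof}

\subsection{Estimate of tangential derivative}

Let $\Gamma=\p_h^\gamma$. The commutator is a sum of terms $\p_i\p_h^\beta z_j^\mp\,\p_j\p_h^{\beta'}z^\pm$ with $i\le2$ and $|\beta|+|\beta'|\le m-1$. If $i=j$, we use $\p_jz_j=-\sum_{l\ne j}\p_lz_l$. So we may assume that the two displayed derivatives are different. If one of them is $\p_3$, Lemma \ref{mixed} applies. What remains are the terms
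\[
Q=\sum_\pm\iint\phi\,\p_1W^\mp\,\tilde Y^\pm Y^\pm,\qquad Q'=\sum_\pm\iint\phi\,\p_1W^\mp\,\tilde Y^\pm Y^\mp .
\]
Here $Y=(v,b)$ is now one component of $\p_h^\gamma V$, and $\tilde Y=(\tilde v,\tilde b)=\p_2\tilde W$. The factors $W,\tilde W$ are tangential derivatives of components of $V$, with total order at most $m-1$. Both $v$ and $\tilde v$ are bounded by $CE$ in $L^2_tH^1$.

One of $W,\tilde W$ is regular, so its derivative can serve as $U$ in \eqref{G}. The total order is then at most $m\le2m-3$, so a regular factor is still available. With $g=v$ and $Y^++Y^-=2v$, this gives
\begin{equation}\label{flip}
|Q+Q'|\le2\sum_\pm\iint\phi\,|\p_1W^\mp||\tilde Y^\pm||v|\les\theta E^3 .
\end{equation}
It is thus enough to bound either $Q$ or $Q'$. We have
\begin{equation}\label{Qub}
\tfrac12Q=\iint\phi\,\big[\p_1W^u(v\tilde v+b\tilde b)-\p_1W^b(v\tilde b+b\tilde v)\big].
\end{equation}

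\textbf{Case 1: $\tilde W$ is regular.} If $\ka>1$, we bound $Q'$ by \eqref{G} with $U=\tilde Y$ and $g=\p_1W^\mp$, using \eqref{d1}. If $\ka\le1$, then \eqref{G} holds with no restriction on signs. The terms of \eqref{Qub} that contain $v$ are treated as in \eqref{flip}, and $\p_1W^ub\tilde b$ is treated with $U=\tilde Y$, $g=\p_1W^u$. By \eqref{d1} and interpolation, the last term is at most a multiple of
\[
\|\p_1W^b\|_{L^4_tL^2}\|b\|_{L^4_tL^\infty_3L^2_h}\|\tilde v\|_{L^2_tL^2_3L^\infty_h}\les\ka^{-1/2}E^3 .
\]

\textbf{Case 2: $\tilde W$ has order $m-1$.} Then $W=(u_l,B_l)$ for some $l$. Let $\chi(t)$ be smooth and nondecreasing, with $\chi=0$ for $t\le\ka^{-2}$ and $\chi=1$ for $t\ge2\ka^{-2}$.

We first insert $1-\chi$ in \eqref{Qub}. We measure $\p_1W$ in $L^2_3L^\infty_h$, and the other two entries in $L^2$ and $L^\infty_3L^2_h$. In each product one entry ($\p_1u_l$, $v$ or $\tilde v$) is then square integrable in time, one lies in $L^4_tL^\infty_3L^2_h$, and the third is bounded in time. H\"older's inequality on $[0,2\ka^{-2}]$ bounds this part by $C\ka^{-1/2}E^3$.

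For the part with $\chi$, put $\nabla_\ep=(\sqrt\ep\nabla_h,\p_3)$ and $\mathcal D=\p_t+u\cdot\nabla-\p_3^2-\ep\Delta_h$. Define functions of $(t,x_3)$ by
\[
a_u=\|u\|_{H^m(\R^2)},\qquad a_B=\|B\|_{H^m(\R^2)},\qquad d=\|(\nabla_hu,\nabla_\ep B)\|_{H^m(\R^2)} .
\]
They satisfy
\begin{equation}\label{slices}
\|(a_u,a_B)\|_{L^\infty_tL^2_3}+\|d\|_{L^2_tL^2_3}+\|a_B\|_{L^4_tL^\infty_3}\les E .
\end{equation}
For $|\beta|\le m$ the induction equation gives
\begin{equation}\label{DB}
\mathcal D\p_h^\beta B=\ka\p_1\p_h^\beta u+r_0+\p_3r_1,
\end{equation}
where
\[
r_1=\p_h^\beta(B_3u),\qquad r_0=\p_h^\beta(B_h\cdot\nabla_hu-u\,\p_3B_3)-[\p_h^\beta,u\cdot\nabla]B .
\]
Since $H^{m-1}(\R^2)$ and $H^m(\R^2)$ are algebras, the Sobolev product estimates give
\begin{equation}\label{r}
\|r_0\|_{H^{m-|\beta|}(\R^2)}\les d\,a_B+a_u\|\p_3B\|_{H^m(\R^2)},\qquad\|r_1\|_{H^{m-|\beta|}(\R^2)}\les a_ua_B .
\end{equation}
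We claim that
\begin{equation}\label{sup}
\|a_B(t)\|_{L^\infty_3}\les\ka^{1/2}E\qquad\text{for }t\ge\ka^{-2};
\end{equation}
the proof is in Appendix \ref{sB}.

By \eqref{DB} and the product rule,
\[
\mathcal D(B_lb\tilde b)=\ka\big[\p_1u_l\,b\tilde b+B_l(\tilde b\,\p_1v+b\,\p_1\tilde v)\big]+P_1-2P_2 .
\]
Here $P_1$ is the sum of three products, in which one of $B_l,b,\tilde b$ is replaced by the corresponding $r_0+\p_3r_1$, and
\[
P_2=\tilde b\,\nabla_\ep B_l\cdot\nabla_\ep b+b\,\nabla_\ep B_l\cdot\nabla_\ep\tilde b+B_l\nabla_\ep b\cdot\nabla_\ep\tilde b .
\]
Multiply by $\ka^{-1}\chi\phi$ and integrate. After moving $\p_3$ off $r_1$, we obtain from \eqref{slices}, \eqref{r} and \eqref{sup}
\begin{align*}
\ka^{-1}\Big|\iint\chi\phi P_1\Big|&\les\ka^{-1}\int d\,(a_u+a_B)a_B^2\,dx_3dt\les\ka^{-1}E^4,\\
\ka^{-1}\Big|\iint\chi\phi P_2\Big|&\les\ka^{-1}\int\chi\,a_Bd^2\,dx_3dt\les\ka^{-1/2}E^3 .
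\end{align*}
On the left side we integrate by parts. The term at $t=T$ and the term containing $\chi'$ are $O(\ka^{-1/2}E^3)$ by \eqref{sup}. The terms containing $u_1\p_1\phi$ and $\ep\p_1^2\phi$ occur only if $\ka>1$, and they are $O(\ka^{-1}(E^4+E^3))$ by \eqref{slab} and \eqref{a4}. Since $\theta E\le1$, all these errors are $O(\theta E^3)$. We may thus eliminate $\p_1u_l\,b\tilde b$ from \eqref{Qub}, and find $\frac12Q=J(W)+O(\theta E^3)$, where
\[
J(W)=\iint\chi\Big(\phi\big[\p_1W^uv\tilde v-\p_1W^b(v\tilde b+b\tilde v)-W^b(\tilde b\,\p_1v+b\,\p_1\tilde v)\big]-s\,\p_1\phi\,W^bb\tilde b\Big).
\]

The functional $J$ is linear in $W$. Decompose $W=W_{\rm d}+\sum_\pm(w^\pm,\pm w^\pm)$ with $w^\pm=\frac12W_{\rm w}^\pm$. Each term of $J(W_{\rm d})$ is bounded by \eqref{G}, because $W$ and $\p_1W$ are regular and one of $v,\tilde v,\p_1v,\p_1\tilde v,\mathbf 1_\Sigma b$ can serve as $g$.

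In $J(w^\pm,\pm w^\pm)$ we substitute $b=\pm(v-Y^\mp)$ and $\tilde b=\pm(\tilde v-\tilde Y^\mp)$. Every term containing $Y^\mp$ or $\tilde Y^\mp$ is again bounded by \eqref{G}. The remaining terms add up to
\[
\iint\chi\big(-\phi\,\p_1(w^\pm v\tilde v)\mp s\,\p_1\phi\,w^\pm v\tilde v\big)=(1\mp s)\iint\chi\,\p_1\phi\,w^\pm v\tilde v .
\]
This vanishes if $s=\pm1$. If $s=\mp1$, it is at most $C\|\mathbf 1_\Sigma w^\pm\|_{L^2_tL^\infty}\|v\|\|\tilde v\|_{L^\infty_tL^2}\les\theta E^3$ by \eqref{cross}. This proves \eqref{N} for tangential $\Gamma$.

\subsection{Estimate of normal derivative}

Let $\Gamma=Z^\alpha\p_3$, $y^\pm=\p_3z^\pm$ and $q^\pm=z_3^\pm/\varphi$. Since $z_3^\pm\p_3=q^\pm Z_3$,
\begin{align*}
[\Gamma,z^\mp\cdot\nabla]z^\pm={}&Z^\alpha\big(\p_3z_h^\mp\cdot\nabla_hz^\pm-\divh z_h^\mp\,\p_3z^\pm\big)\\
&+\sum_{0\ne\beta\le\alpha}\binom\alpha\beta\Big(Z^\beta z_h^\mp\cdot\nabla_hZ^{\alpha-\beta}y^\pm+Z^\beta q^\mp\,Z_3Z^{\alpha-\beta}y^\pm\Big).
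\end{align*}
By \eqref{zc}, the test function $Y^\pm$ is a sum of terms $c\,\p_3W_3^\pm$. Lemma \ref{mixed} therefore handles the first line. The first term in the sum is bounded by \eqref{G} with $g=\nabla_hZ^{\alpha-\beta}y^\pm$, which can take the extra derivative because $\beta\ne0$.

For the last term we drop the signs and set $\tilde q=\varphi'q$. From $z_3=-x_3\divh\mathcal Hz_h$ and $\varphi'=1-\varphi^2$ we get
\[
\tilde q=-\frac{x_3\varphi'}{\varphi}\divh\mathcal Hz_h,\qquad q=\varphi z_3+\tilde q,\qquad Z_3q=-\divh z_h-\tilde q,\qquad Z_3\tilde q=\varphi'Z_3q-2\varphi^2\tilde q .
\]
Consequently, for $\beta\ne0$, the function $Z^\beta q^\mp$ is a sum of terms $c\,\p_iW_1^\mp$ with $i\le2$ and $W_1$ of order at most $|\beta|$. Likewise $Z_3Z^{\alpha-\beta}y^\pm$ is a sum of terms $c\,\p_3W_2^\pm$ with $W_2$ of order at most $m-|\beta|$. The total order is at most $m\le2m-3$, so one of the two factors is regular. Lemma \ref{mixed} completes the proof of \eqref{N}.

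\subsection{Estimate of the dissipation induced by the background field}\label{s34}

\begin{proof}[Proof of Lemma \ref{key}]
In the bounds for $U$ alone we normalize $\|U\|_{\mathcal S}=1$. They apply equally to $\nabla_hU$.

\emph{Step 1: dissipation.} The pair $G=(\p_tU^u-\ka\p_1U^b,\ \p_tU^b-\ka\p_1U^u)$ satisfies $\|G\|\les1$, and
\[
\frac d{dt}\operatorname{Im}\big(\hat U^u\overline{\hat U^b}\big)=\ka\xi_1\big(|\hat U^b|^2-|\hat U^u|^2\big)+O(|\hat G||\hat U|).
\]
Let $\rho_1(\xi)=\min(\|\hat U^u\|_{L^2_t},\|\hat U^b\|_{L^2_t})$ and $\rho_2(\xi)=|\hat U(0)|+|\hat U(T)|$. Integration in time and Young's inequality give
\[
\|\hat U(\cdot,\xi)\|_{L^2_t}\les\rho_1+(\ka|\xi_1|)^{-1/2}\rho_2+(\ka|\xi_1|)^{-1}\|\hat G\|_{L^2_t}.
\]
The functions $(|\xi|+|\xi|^2)\rho_1$ and $(1+|\xi|)\rho_2$ are bounded in $L^2_\xi$. This proves \eqref{d1}, and also
\begin{equation}\label{hypo}
\big\|\min(\ka|\xi_1|,|\xi|^2)\,\hat U\big\|_{L^2_{t,\xi}}\les1 .
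\end{equation}

\emph{Step 2: the part $U_{\rm d}$.} If $\ka>1$, split $U_{\rm d}=U_0+U_1+U_2$ according to $|\xi|<\ka^{-1}$, $\ka^{-1}\le|\xi|\le\ka$ and $|\xi|>\ka$. If $\ka\le1$, let $U_2=U$ and $U_0=U_1=0$. By \eqref{d1} and \eqref{hypo},
\[
\|\p_1U_0\|\les1,\qquad\|\p_1U_1\|+\|\p_1U_2\|+\|U_2\|_{L^\infty_tL^2}\les\ka^{-1}.
\]
Inequality \eqref{a2} now gives
\[
\|U_0\|_{L^4_tL^2_3L^\infty_h}+\|U_0\|_{L^4_tL^2_2L^\infty_{13}}+\|U_2\|_{L^4_tL^2_2L^\infty_{13}}\les\ka^{-1/2}.
\]
The part $U_1$ consists of $O(\log(e+\ka))$ dyadic blocks. Applying \eqref{a2} to each block and summing by H\"older's inequality, we get
\[
\|U_1\|_{L^2_2L^\infty_{13}}\les\sqrt{\log(e+\ka)}\,\|\nabla U_1\|_2^{1/2}\|\p_1U_1\|_2^{1/2}.
\]
Using also \eqref{a1}, we conclude that
\[
\|U_{\rm d}\|_{L^4_tL^2_2L^\infty_{13}}+\|U_1+U_2\|_{L^4_tL^2_{23}L^\infty_1}\les\theta .
\]
On the other hand, $\|Y^u\|_{L^4_tL^\infty_2L^2_{13}}+\|Y^b\|_{L^4_tL^2_hL^\infty_3}\les\|Y\|_{\mathcal T}$. H\"older's inequality thus bounds $\|U_{\rm d}Y^u\|$ and $\|U_0Y^b\|$ by $C\theta\|Y\|_{\mathcal T}$. For the remaining product we have, at fixed $(t,x_2)$,
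\[
\int|U_1+U_2||Y^b||g|\,dx_1dx_3\le\|U_1+U_2\|_{L^2_3L^\infty_1}\|Y^b\|_{L^2_1L^\infty_3}\|g\|_{L^2_{13}}.
\]
We integrate in $x_2$, putting the function with the extra derivative in $L^\infty_2$, and then in $t$. This proves \eqref{G} for $U_{\rm d}$.

\emph{Step 3: the part $U_{\rm w}$.} Let $\ka>1$. For dyadic $M$, let $w_M$ be the part of $U_{\rm w}^\pm$ with $M\le|\xi|<2M$, and let $G_M$ be the same Fourier restriction of $G^\pm$. In the variables $(t,\sigma,x_2,x_3)$ with $\sigma=x_1\pm\ka t$, we have $\p_tw_M=G_M$. Hence
\[
\int\sup_t\|(Mw_M,\nabla w_M)\|_{L^2_{23}}^2\,d\sigma\les\|\nabla w_M(0)\|_2^2+M^2\|w_M\|\|G_M\| .
\]
By \eqref{hypo}, the sum of the right side over $M$ is bounded. There are $O(\log(e+\ka))$ blocks, so Bernstein's inequality in $(x_2,x_3)$ and the Cauchy--Schwarz inequality yield
\begin{equation}\label{env}
\int\sup_t\Big(\|U_{\rm w}^\pm\|_{L^\infty_{23}}+\|\nabla U_{\rm w}^\pm\|_{L^2_{23}}\Big)^2d\sigma\les\log(e+\ka).
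\end{equation}
Let $h_n^2$ be the part of this integral over $|\sigma-n|\le1$. On each time slice of $S_n^\pm$ we apply the embedding $H^1\subset L^\infty$ in $\sigma$ to the function with the extra derivative. This gives
\[
\iint_{S_n^\pm}|U_{\rm w}^\pm||Y^\mp||g|\les\big[h_n\|Y^\mp\|_{L^2(S_n^\pm)}\|g\|_{L^2(S_n^\pm)}\big]_* .
\]
The middle norm is at most $\ka^{-1/2}\mathcal F(Y)$. Summing in $n$ by the Cauchy--Schwarz inequality completes the proof of \eqref{G}. The proof of \eqref{F} is the same, with \eqref{a3} on each slice.

Finally, \eqref{env} for $U$ and $\p_1U$ gives $\sum_{n'}\|U_{\rm w}^\pm\|_{L^\infty(S_{n'}^\pm)}^2\les\log(e+\ka)\|(U,\p_1U)\|_{\mathcal S}^2$. Each $S_{n'}^\pm$ meets $S_n^\mp$ during a time at most $2/\ka$, and \eqref{cross} follows.
\end{proof}

\section{Optimality of the threshold}\label{s4}

Fix $m$ and $A$. Theorem \ref{th2} follows from two constructions.

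\begin{prop}\label{strong}
There are $K_1,k_1\ge3$ such that for each $k\ge k_1$ some smooth admissible datum with $\|V_0\|_{X^m}^2\le K_1k/\log k$ satisfies \eqref{amp} whenever $0\le\ka\le k$ and $0<\ep\le k^{-1/2}$.
\end{prop}

\begin{prop}\label{weak}
There are $K_2,\Lambda\ge1$ such that for each $0<a\le\Lambda^{-1}$ some smooth admissible datum with $\|V_0\|_{X^m}^2\le K_2a$ satisfies \eqref{amp} whenever $0\le\ka\le a/\Lambda$ and $0<\ep\le a^2/\Lambda$.
\end{prop}

\begin{proof}[\textbf{Proof of Theorem \ref{th2}}]
Take $K$ large. If $\ka\le\Lambda^{-2}$, put $a=\min(\Lambda^{-1},\delta/K_2)$. Then $\ka\le a/\Lambda$, and Proposition \ref{weak} applies. If $\ka>\Lambda^{-2}$, put $k=\max(\ka,k_1)$. Then $K_1k/\log k\le\delta$, and Proposition \ref{strong} applies.
\end{proof}

In both proofs we work on $\R^3$ with data of the parity used in Section \ref{s3}. We may assume that the solution stays smooth on the time interval considered, since otherwise its $H^1$ norm is unbounded.

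\subsection{Strong fields: the logarithm is necessary}

\begin{proof}[Proof of Proposition \ref{strong}]
We choose large parameters $\tau$, $R$ and $k$, in this order, and set
\[
T=\tau/R\le1,\qquad n=\lfloor\tfrac14\log_2k\rfloor,\qquad\ell=2^{-n}.
\]
Then $k\ell^2\ge k^{1/2}$ and $\ep\le\ell^2$. The symbol $o(1)$ refers to $k\to\infty$ with $\tau,R$ fixed.

\emph{The datum.} Let $\eta$ be a real even Schwartz function with $\eta(0)=1$ and $\operatorname{supp}\hat\eta\subset\{1<|\xi|<2\}$. Let $F\in C_c^\infty(\R)$ satisfy $F''=1$ on $[-1,1]$. Let $\Theta_0\in C_c^\infty((-1,1)^3)$ be nonzero and odd in $x_3$. Define
\begin{gather*}
\psi_j=F(x_2)\,\eta(2^jx_1/k)\,\eta(2^jx_3),\qquad\bar u_0=\frac Rn\sum_{j=1}^n(\p_2\psi_j,-\p_1\psi_j,0),\\
\Theta=\frac{R\ell}{\sqrt n}\,\Theta_0\Big(\frac{x_1}{k\ell},x_2,\frac{x_3}\ell\Big),\qquad w=(0,\p_3\Theta,-\p_2\Theta),\qquad V_0=(\bar u_0+w,0).
\end{gather*}
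Put $\mu=\|w\|_2$, which is comparable to $R\ell(k/n)^{1/2}$. The $\psi_j$ have disjoint supports in $\xi_1$, so they are orthogonal in $X^m$. Since $|\varphi|\le|x_3|$, we have $\|\nabla_h\psi_j\|_{X^m}^2\les k$. Hence
\begin{equation}\label{size}
\|\bar u_0\|_{X^m}+\|w\|_{X^m}\les R(k/n)^{1/2}\les\mu/\ell .
\end{equation}

\emph{The shear.} Let $\bar V=(M_u(t,D)\bar u_0,M_B(t,D)\bar u_0)$ be the solution of the linearized system with datum $(\bar u_0,0)$. Thus
\[
\p_tM_u=-(|\xi_h|^2+\ep\xi_3^2)M_u+i\ka\xi_1M_B,\qquad\p_tM_B=-(\xi_3^2+\ep|\xi_h|^2)M_B+i\ka\xi_1M_u .
\]
We have $|M_u|^2+|M_B|^2\le1$, also for complex $\xi_3$ with $\operatorname{Re}\xi_3^2\ge0$. Cauchy's estimate gives $|\p_{\xi_3}^i(M_u,M_B)|\les|\xi_3|^{-i}$ for $i\le2$. The $j$th summand of $x_3\p_3\bar V$ is therefore bounded by $CRn^{-1}\min(2^j|x_3|,(2^j|x_3|)^{-1})$.

On the support of $\hat\psi_j$ we have $\ka|\xi_1|\le2|\xi_3|$ and $\ep\xi_3^2\le4$. There the equations give $|M_B|\le\ka|\xi_1|/\xi_3^2\les2^{-j}$ and $|M_u-1|\les t(1+\xi_2^2)$. Summing over $j$, we obtain
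\begin{equation}\label{shear}
\begin{gathered}
|\bar u|+|\nabla_h\bar u|\les R,\qquad|\bar B|+|\nabla_h\bar B|+|x_3\p_3\bar V|\les R/n,\\
|\p_1\bar V|+|\bar V_2|+|\p_2\bar V_2|\les R/(k\ell),\qquad\bar V_3=0,
\end{gathered}
\end{equation}
where $\bar V_i=(\bar u_i,\bar B_i)$. On the support of $\Theta$ we have $\p_2^2\psi_j=1+O(2^j\ell)$, so for $t\le T$
\begin{equation}\label{lift}
\p_2\bar u_1=R\big(1+O(T)+O(1/n)\big)\quad\text{on }\operatorname{supp}\Theta .
\end{equation}
The residual $\mathcal R$ of $\bar V$ consists of its nonlinear terms, each of which contains $\p_1\bar V$ or $\bar V_2$. Since $\|\bar V\|_{H^1}\les\mu/\ell$, we have $\|\mathcal R\|_2\les R\mu/(k\ell^2)=o(1)\mu$.

\emph{The perturbation.} Let $Y=(v,b)=V-\bar V$, so that $Y(0)=(w,0)$. Hardy's inequality gives
\begin{equation}\label{hardy}
\|(v_3,b_3)/x_3\|_2\les\|(\nabla_hv,\p_3b)\|_2 .
\end{equation}
By \eqref{shear}, the right side of \eqref{diff} is at most $CR\|Y\|_2^2+CRn^{-1}\|(\nabla_hv,\p_3b)\|_2\|Y\|_2+\|\mathcal R\|_2\|Y\|_2$. For large $k$, Gr\"onwall's inequality yields
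\begin{equation}\label{Yb}
\sup_{t\le T}\|Y\|_2^2+\int_0^T\|(\nabla_hv,\p_3b)\|_2^2\,dt\le C_\tau\mu^2,
\end{equation}
with $C_\tau$ independent of $R$ and $k$.

We test the equation for $v$ with the divergence-free fields $\Xi=w$ and $\Xi=w':=(\p_3\Theta,0,-\p_1\Theta)$. Both satisfy $\|(\Delta_h+\ep\p_3^2)\Xi\|_2\les\mu$. Since $\ka\|\p_1(\Theta,\nabla_h\Theta)\|_2\les\mu$, integration by parts gives $\ka|\langle\p_1b,\Xi\rangle|\les\mu\|(b,\p_3b)\|_2$. So the linear terms contribute $O_\tau(T^{1/2})\mu^2$ after integration in time.

The terms quadratic in $Y$ contribute $o(1)\mu^2$, by \eqref{hardy}, \eqref{Yb} and $|\nabla_h\Xi|+|x_3\p_3\Xi|\les R/\sqrt n$. By \eqref{shear} and $\|\p_1\Xi\|_2\les\mu/(k\ell)$, the same is true of $\mathcal R$ and of every term containing $\bar V$ except $v_2\p_2\bar u_1\Xi_1$. Therefore, for $t\le T$,
\[
\langle v(t),\Xi\rangle=\langle w,\Xi\rangle-\int_0^t\!\!\int v_2\,\p_2\bar u_1\,\Xi_1\,dx\,dt'+\big(O_\tau(T^{1/2})+o(1)\big)\mu^2 .
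\]
The third components of $w$ and $w'$ are $O(\ell\mu)$ in $L^2$. Since $w_1=0$, the choice $\Xi=w$ gives
\[
\int v_2(t)\,\p_3\Theta\,dx=\big(1+O_\tau(T^{1/2})+o(1)\big)\mu^2 .
\]
The choice $\Xi=w'$, together with \eqref{lift} and $RT=\tau$, then gives
\[
\int\p_3v_1(T)\,\Theta\,dx=\big(\tau+O_\tau(T^{1/2})+o(1)\big)\mu^2 .
\]
For $R$ large and then $k$ large, the right side is at least $\tau\mu^2/2$. As $\|\Theta\|_2\les\ell\mu$, we get $\|\p_3v_1(T)\|_2\gtrsim\tau\mu/\ell$. On the other hand, $\|\bar V(T)\|_{H^1}+\|V_0\|_{X^m}\les\mu/\ell$. This proves \eqref{amp} if $\tau$ is large in terms of $A$. The bound on the datum is \eqref{size}.
\end{proof}

\subsection{Weak fields: the background field is necessary}

\begin{proof}[Proof of Proposition \ref{weak}]
\emph{A planar relaxation problem.} Let $\psi_0(r)=e^{-1/(1-r^2)}$ for $r<1$ and $\psi_0(r)=0$ otherwise. With $x_*=(3,0)$, define on $\R^2$
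\[
\mathcal B=\nabla_h^\perp\big(\psi_0(|x_h-x_*|)-\psi_0(|x_h+x_*|)\big).
\]
This field is even and consists of two disjoint circular fields. Hence $\mathcal B\cdot\nabla_h\mathcal B=\nabla_hq$ for some $q\in C_c^\infty$. For a scalar $g$ put
\[
\mathcal Ag=\mathcal B\cdot\nabla_hw,\qquad w=(-\Delta_h)^{-1}\divh(\mathcal Bg).
\]
The operator $\mathcal A$ is bounded on every $H^s(\R^2)$ and preserves oddness. It is self-adjoint on $L^2$, with $\langle\mathcal Ag,g\rangle=-\|\nabla_hw\|_{L^2}^2$.

Choose an even $G_0\in C_c^\infty(\R^2;\R^2)$ equal to $(0,x_2^2/2)$ for $|x_h|\le5$, and let $g(\tau)=e^{\tau\mathcal A}\divh G_0$. By the spectral theorem, $g(\tau)$ converges in $L^2$ to some $g_\infty$ with $\mathcal B\cdot\nabla_hg_\infty=0$. Thus $g_\infty$ is radial about $x_*$ in the disc $|x_h-x_*|<1$, while it equals $x_2$ just outside this disc. The two traces cannot agree, so $g_\infty\notin H^1$. It follows that
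\begin{equation}\label{grow}
\|\nabla_hg(\tau)\|_{L^2(\R^2)}\to\infty\qquad\text{as }\tau\to\infty .
\end{equation}
Since $\mathcal Bg$ is odd, it has mean zero. Hence $\hat w$ is bounded and rapidly decreasing. Also $g=\divh G$, where $G=G_0+\int_0^\tau\mathcal Bw\,d\tau'$ is even and has fixed compact support.

\emph{An approximate solution.} Fix a large $T$, to be chosen below, and let $L=\Lambda/a$. Let $\chi_1\in C_c^\infty(\R)$ be odd and nonzero, and let $\chi_0\in C_c^\infty(\R)$ be even and equal to $1$ on its support. With $\mathbb P$ the Leray projector, define
\[
\bar u=a^2\,\mathbb P(\chi_1w\,e_3),\qquad\bar B=a\big(\chi_0\mathcal B-L^{-1}\chi_1'G,\ \chi_1g\big),\qquad V_0=\bar V(0).
\]
Here $\chi_0,\chi_1,\chi_1'$ are evaluated at $x_3/L$, and $g,w,G$ at $\tau=a^2t$. Both fields are divergence free, and
\begin{equation}\label{size2}
\|V_0\|_{X^m}\le C_*aL^{1/2}=C_*(\Lambda a)^{1/2},
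\end{equation}
with $C_*$ independent of $T$, $\Lambda$ and $a$.

From now on $t\le T/a^2$, and constants may depend on $T$. We write $f=O(\rho)$ if $\|f\|_2\le C\rho L^{1/2}$. The notation $o(\rho)$ is analogous, and refers to $\Lambda\to\infty$, uniformly in $a,\ka,\ep$. On multiples of $e_3$ the symbol of $\mathbb P-I$ has size $|\xi_3|/|\xi|$. By dominated convergence, $\bar u-a^2\chi_1we_3$ and its gradient are $o(a^2)$. Using $L^{-1}=a/\Lambda$ and $a\le\Lambda^{-1}$, we find
\begin{align*}
-\Delta_h\bar u&=a^2\,\mathbb P(\chi_1\,\mathcal B\cdot\nabla_hg\,e_3),&
\bar B\cdot\nabla\bar B&=a^2\chi_1\,\mathcal B\cdot\nabla_hg\,e_3+a^2\nabla(\chi_0^2q)+o(a^3),\\
\p_t\bar B&=a^3\chi_1\,\mathcal Ag\,e_3+o(a^3),&
\bar B\cdot\nabla\bar u&=a^3\chi_1\,\mathcal Ag\,e_3+o(a^3).
\end{align*}
The terms $\p_t\bar u$, $\bar u\cdot\nabla\bar u$, $\ep\p_3^2\bar u$, $\bar u\cdot\nabla\bar B$, $\p_3^2\bar B$, $\ep\Delta_h\bar B$ and $\ka\p_1\bar u$ are all $o(a^3)$, and $\ka\bar B=o(a^2)$. So $\bar V$ solves \eqref{mhd}, for a suitable pressure, with the force
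\[
\mathcal R=\big(\p_1\,o(a^2)+o(a^3),\ o(a^3)\big).
\]

\emph{Stability.} The system preserves the class in which $u_h,B_3$ are odd in $x_h$ and $u_3,B_h$ are even in $x_h$. The field $\bar V$ lies in this class, and hence so does $Y=(v,b)=V-\bar V$. In particular $v_h$ has mean zero on centered horizontal discs. Poincar\'e's inequality on a disc containing the horizontal support of $\bar B$, and the bound $|\p_3\bar B|\le Ca^2$, give
\[
\Big|\int(v\cdot\nabla\bar B)\cdot b\,dx\Big|\le Ca\|\nabla_hv\|_2\|b\|_2+Ca^2\|Y\|_2^2 .
\]
Integrating by parts in $x_h$ and using $\divh b_h=-\p_3b_3$, we also get
\[
\Big|\int(b\cdot\nabla\bar B)\cdot v\,dx\Big|\le Ca\|(\nabla_hv,\p_3b)\|_2\|Y\|_2+Ca^2\|Y\|_2^2 .
\]
Moreover $|\nabla\bar u|\le Ca^2$, by integrating the Fourier transform. Thus \eqref{diff} gives $\frac d{dt}\|Y\|_2^2\le Ca^2\|Y\|_2^2+\omega a^4L$, where $\omega\to0$ as $\Lambda\to\infty$. Since $Y(0)=0$, it follows that $Y=o(a)$ at $t=T/a^2$.

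Testing $B_3=a\chi_1g+b_3$ with $\chi_1\Delta_hg(T)$, we conclude that for large $\Lambda$
\[
\|\nabla_hB_3(T/a^2)\|_2\ge\tfrac12\,aL^{1/2}\|\chi_1\|_{L^2(\R)}\|\nabla_hg(T)\|_{L^2(\R^2)} .
\]
By \eqref{grow} and \eqref{size2}, we obtain \eqref{amp} by choosing first $T$ and then $\Lambda$. We may take $K_2=\max(1,C_*^2\Lambda)$.
\end{proof}

\appendix
\section{Some useful Sobolev inequalities}\label{sA}

\begin{lemm}
Let $\{i,j,k\}=\{1,2,3\}$, and let $\Pi=I\times\R^2$ with $I$ an $x_1$-interval of length $2$. Then
\begin{align}
\|f\|_{L^2_{jk}L^\infty_i}&\les\|f\|_2^{1/2}\|\p_if\|_2^{1/2},\label{a1}\\
\|f\|_{L^2_kL^\infty_{ij}}&\les\big(\|f\|_2\|\p_if\|_2\|\p_jf\|_2\|\p_i\p_jf\|_2\big)^{1/4},\label{a2}\\
\int_\Pi|f_1f_2f_3|\,dx&\les\|f_1\|_{H^1(\Pi)}\|(f_2,\nabla_hf_2)\|_{L^2(\Pi)}\|f_3\|_{L^2(\Pi)},\label{a3}\\
\|f\|_{L^\infty}&\les\|(f,\nabla_hf)\|_{H^1}.\label{a4}
\end{align}
\end{lemm}

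\begin{proof}
The first two follow from $\|f\|_{L^\infty(\R)}^2\le2\|f\|_{L^2}\|f'\|_{L^2}$, as in \cite[Lemma 1.2]{WZ}. The trace theorem gives $H^1\subset L^\infty_3H^{1/2}_h\subset L^\infty_3L^4_h$. For \eqref{a3}, put $f_1$ in this space and $f_2$ in $L^2_3L^4_h$. For \eqref{a4}, use $W^{1,4}(\R^2)\subset L^\infty$.
\end{proof}

\begin{lemm}\label{comm}
With sums over $\gamma_h=\alpha_h$ and $\gamma_3<\alpha_3$, we have
\begin{gather}
Z^\alpha\p_3-\p_3Z^\alpha=\sum c\,\p_3Z^\gamma=\sum c\,Z^\gamma\p_3,\label{zc}\\
[Z^\alpha,\p_3^2]f=\sum\big(\p_3(c\,\p_3Z^\gamma f)+c\,\p_3Z^\gamma f\big).\label{zc2}
\end{gather}
The Leray projector is bounded on $H^k_{co}(\R^3)$, and standard mollifiers are uniformly bounded on it.
\end{lemm}

\begin{proof}
The identities follow by induction from $[Z_3,\p_3]=-\varphi'\p_3$. Up to an operator mapping $L^2$ into $H^\infty$, the projector and the mollifiers have symbols in a bounded subset of $S^0_{1,0}$. So do their iterated commutators with $Z_3$, which are therefore bounded on $L^2$ \cite[Chapter VI]{St}.
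\end{proof}

\section{Proof of the claimed estimate}\label{sB}

\begin{proof}[Proof of \eqref{sup}]
Let $\rho=a_B^2=\sum_{|\beta|\le m}\|\p_h^\beta B\|_{L^2(\R^2)}^2$. Multiply \eqref{DB} by $\p_h^\beta B$, integrate in $x_h$ only, and sum over $\beta$. The transport term becomes $\frac12\p_3\int u_3|\p_h^\beta B|^2dx_h$. We use \eqref{r} and absorb $\|\p_3B\|_{H^m(\R^2)}$ into the dissipation. The result is
\[
(\p_t-\p_3^2)\rho\le\p_3F+C\big(\ka d\rho^{1/2}+d\rho+a_u^2\rho\big),\qquad|F|\les a_u\rho .
\]
Let $\Upsilon=\sup_{0<t\le T}\min(t,\ka^{-2})^{1/2}\|\rho(t)\|_{L^\infty}$, which is finite because $V$ is smooth. Fix $t$ and put $\tau=\frac12\min(t,\ka^{-2})$. Then $\rho\le\tau^{-1/2}\Upsilon$ on $[t-\tau,t]$. The one-dimensional heat kernel $\mathcal K_r$ satisfies
\[
\|\mathcal K_r\|_{L^\infty}\les r^{-1/2},\qquad\|\mathcal K_r\|_{L^2}\les r^{-1/4},\qquad\|\p_3\mathcal K_r\|_{L^2}\les r^{-3/4}.
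\]
Duhamel's formula on $[t-\tau,t]$ and \eqref{slices} give
\[
\tau^{1/2}\|\rho(t)\|_{L^\infty}\les E^2+\ka\tau^{1/2}E\,\Upsilon^{1/2}+\big(\tau^{1/4}E+\tau^{1/2}E^2\big)\Upsilon .
\]
Now $\ka\tau^{1/2}\le1$ and $\tau^{1/4}E\le\theta E\le\eta_0$. If $\eta_0$ is small, taking the supremum in $t$ yields $\Upsilon\les E^2$. This implies \eqref{sup}.
\end{proof}

\end{document}
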